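\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teos}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[teo]{Definition}
\newtheorem{exe}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\lrg}{\longrightarrow}
\newcommand{\contr}{\,\lrcorner\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Semiregularity maps with coefficients]{Semiregularity maps with coefficients\\ and deformations of holomorphic maps}
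\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Semiregularity was introduced for divisors by F.~Severi, K.~Kodaira and D.C.~Spencer, and in higher codimension by S.~Bloch \cite{Bl}. It serves to cut down the vector space in which the obstructions of a deformation problem are known to lie.

Let $f:X\lrg Y$ be a holomorphic map of complex manifolds. Put $n=\dim X$, $p=\dim Y-n$ and
$$T^j_f=\mathbb H^j\bigl(X,\Theta_X\stackrel{f_*}{\lrg}f^*\Theta_Y\bigr).$$
By the work of E.~Horikawa \cite{Ho}, the deformations of $f$ with fixed codomain have tangent space $T^1_f$ and obstructions in $T^2_f$. For $X$ and $Y$ compact K\"ahler, D.~Iacono \cite[Theorem~C]{Ia1} proved that every obstruction is annihilated by the contraction map
$$\sigma:T^2_f\lrg H^{n-1}(Y,\Omega_Y^{n+1})^\vee=H^{p+1}(Y,\Omega_Y^{p-1}).$$

The case of submanifolds had been studied by Z.~Ran \cite{Ra}, H.~Clemens \cite{Cl} and M.~Manetti \cite{Ma}; see also \cite{Ia2,IM}. R.-O.~Buchweitz and H.~Flenner \cite{BF} defined semiregularity maps for sheaves and for maps with singular domain, with values in $\bigoplus_kH^{k+2}(Y,\Omega^k_Y)$. They proved that these annihilate the \emph{curvilinear} obstructions, those coming from the extensions $\C[t]/(t^{N+1})\to\C[t]/(t^N)$. On projective manifolds this was extended to all obstructions by J.P.~Pridham \cite{Pr} and by R.~Bandiera, E.~Lepri and M.~Manetti \cite{BLM}.

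These results use cohomology with constant coefficients. For instance, $\sigma$ and the maps of \cite{BF} are zero when the cohomology of $Y$ is algebraic. The aim of this paper is to extend Iacono's theorem by introducing coefficients, and so to find further constraints on the obstructions.

\medskip

For a holomorphic vector bundle $E$ on $Y$, contraction gives a map
$$\sigma_E:T^2_f\lrg\bigoplus_q\Hom\bigl(H^q(Y,\Omega_Y^{n+1}\otimes E),\,H^{q+1}(X,K_X\otimes f^*E)\bigr).$$
For $E=\shO_Y$, its component $q=n-1$ is $\sigma$. Our first result is the following (Theorem~\ref{teo A}).

\begin{teos}[A]
Let $X$ be a compact K\"ahler manifold, $Y$ any complex manifold and $E$ a Nakano semipositive vector bundle on $Y$. Then $\sigma_E$ annihilates every curvilinear obstruction to deforming $f$ with fixed codomain.
\end{teos}

Curvilinear obstructions are enough to control smoothness and dimension. Hence the deformation space of $f$ has dimension at least
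$$\dim T^1_f-\dim\bigcap\nolimits_E\ker\sigma_E,$$
and it is smooth if the intersection is zero (Corollary~\ref{cor dim}). In particular, \emph{an immersed compact K\"ahler hypersurface is unobstructed whenever $K_Y^{-1}$ is semipositive near it} (Corollary~\ref{cor hyp}).

The proof starts from a fact due to I.~Enoki \cite{En} and K.~Takegoshi \cite{Ta}: the Hodge dual of a harmonic $(n,r)$-form with semipositive coefficients is closed for the Chern connection. The extension theorems of \cite{Ta}, and the infinitesimal ones of \cite{CP}, take place in an actual K\"ahler family, whereas an obstructed deformation lies in no such family. We replace it with a family of almost K\"ahler structures and almost holomorphic maps. The failure of integrability enters the Bochner--Kodaira identity only quadratically, and this allows us to reach exactly the order of the obstruction.

\medskip

One would like Theorem~A to hold for all obstructions, as Iacono's theorem does, and for nef coefficients. Both statements are false (Examples~\ref{exe noncurv} and~\ref{exe nef}).

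\begin{teos}[B]
There is a smooth curve in a projective manifold $Y$ with an obstruction that is not annihilated by $\sigma_L$, for a globally generated line bundle $L$ on $Y$. There is another one with a curvilinear obstruction that is not annihilated by $\sigma_L$, for a nef line bundle $L$.
\end{teos}

When the coefficients come from a holomorphic map $g:Y\lrg S$, we do obtain a statement about all obstructions. For this we replace $\Omega^k_Y$ with the Koszul complex of $dg$,
$$\shK^k_g=\bigl[\,\Omega_Y^k\lrg\Omega_Y^{k+1}\otimes g^*\Theta_S\lrg\Omega_Y^{k+2}\otimes g^*\Sym^2\Theta_S\lrg\cdots\bigr],$$
starting in degree $0$. Put $h=gf$ and $\shH^{k,q}(X/S)=R^qh_*\shK^k_h$. Let $\shH^{k,q}(f/S)$ be the relative version, defined by the mapping cone of $f^*:Rg_*\shK_g^k\to Rh_*\shK^k_h$. Contraction gives
$$\sigma_g:T^2_f\lrg\prod_{k,q}\Hom_{\shO_S}\bigl(\shH^{k,q}(f/S),\,\shH^{k-1,q+1}(X/S)\bigr),$$
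and we prove the following result (Theorem~\ref{teo C}).

\begin{teos}[C]
Let $X$ and $Y$ be K\"ahler manifolds, not necessarily compact. Let $g:Y\lrg S$ be a holomorphic map to a complex manifold, such that $g$ and $gf$ are proper. Then $\sigma_g$ annihilates every obstruction to deforming $f$ with fixed codomain.
\end{teos}

Iacono's theorem is the case where $S$ is a point and $(k,q)=(n+1,n-1)$. No smoothness or flatness is required of $g$ or $gf$. The theorem is stronger even for submanifolds of projective manifolds: in Example~\ref{exe cone} the space $T^2_f$ is arbitrarily large, the earlier maps vanish, and $\sigma_g$ is injective. For $p=1$ it shows that $\sigma_L$ annihilates all obstructions when $L$ is globally generated (Corollary~\ref{cor gg}).

The Hodge-theoretic input for Theorem~C is M.~Saito's direct image theorem, which we apply to a twisted de Rham complex. For a single function, such a complex was used in deformation theory in \cite{KKP}.

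We do not treat singular domains. We also do not know whether Theorem~A holds for all obstructions when $p=1$.

\medskip

The paper is arranged in four sections. \emph{Section~1} recalls the description of obstructions by differential forms. \emph{Section~2} contains the proof of Theorem~A, and \emph{Section~3} that of Theorem~C. \emph{Section~4} collects the examples.

\section{Deformations with fixed codomain}

In this section we fix the notation and recall how obstructions are computed.

Manifolds are connected and Hermitian metrics are smooth. We write $\shA^{a,b}_X$ for the sheaf of smooth $(a,b)$-forms, $A_X^{a,b}$ for its global sections, and $\shA_X$ for the sheaf of all forms. Local holomorphic coordinates are $z_a$ on $X$ and $w_c$ on $Y$, and $\de_a=\de/\de z_a$. The letters $A,B$ denote local Artinian $\C$-algebras with residue field $\C$. An extension $0\to J\to B\to A\to0$ is \emph{small} if $m_BJ=0$.

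\subsection{Tangent and obstruction spaces}\label{sez obs}

The spaces $T^j_f$ are the cohomology of the complex
$$A_X^{0,j}(\Theta_X)\oplus A_X^{0,j-1}(f^*\Theta_Y),\qquad \delta(\psi,\mu)=(\debar\psi,\ \debar\mu+(-1)^jf_*\psi).$$

\begin{dhef}
An \emph{almost deformation} of $f$ over $A$ is a pair $(\phi,\rho)$, where $\phi=\sum\phi^a\de_a\in A^{0,1}_X(\Theta_X)\otimes m_A$ and $\rho:f^{-1}\shO_Y\to\shA^{0,0}_X\otimes A$ is a morphism of sheaves of $\C$-algebras reducing to $f^*$. On $(0,*)$-forms set $\debar_\phi=\debar-\sum\phi^a\wedge\de_a$, and put
$$\eta^a=\debar_\phi\phi^a,\qquad\zeta^c=\debar_\phi\rho(w_c).$$
The pair is \emph{integrable} if all $\eta^a$ and $\zeta^c$ vanish.
\end{dhef}

With $\theta^a=dz_a+\phi^a$, and for any smooth function $u$, a direct computation gives
\begin{equation}\label{equa theta}
du=\sum\de_au\,\theta^a+\debar_\phi u,\qquad d\theta^a=\sum\theta^b\wedge\de_b\phi^a+\eta^a,\qquad\debar_\phi^{\,2}=-\sum\eta^a\wedge\de_a.
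\end{equation}
Locally, $\rho$ amounts to an arbitrary choice of functions $\nu_c=\rho(w_c)-f^*w_c$ with coefficients in $m_A$, through Taylor's formula
\begin{equation}\label{equa taylor}
\rho(u)=\sum_I\frac{\nu^I}{I!}\,f^*\Bigl(\frac{\de^{|I|}u}{\de w^I}\Bigr).
\end{equation}
Thus the liftings of $\rho$ along a small extension form a torsor under the fine sheaf $\shA_X^{0,0}(f^*\Theta_Y)\otimes J$. It follows that almost deformations can always be lifted.

\begin{oss}
An integrable pair defines a deformation of $f$, with $\shO_{X_A}=\ker\debar_\phi$, and every deformation $f_A$ is obtained in this way. This is standard (see \cite{Ho,Ia1}), and compactness plays no role. The first assertion follows from Dolbeault's lemma. For the second, the torsor argument lifts $\shO_X\subset\shA_X^{0,0}$ to a morphism $\shO_{X_A}\to\shA_X^{0,0}\otimes A$. The differentials of its image span the same module as the $\theta^a$, for a unique $\phi$, and $\rho$ is the composition with $f_A^*$.
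\end{oss}

Let $0\to J\to B\to A\to0$ be a small extension, and let $(\phi,\rho)$ be an almost deformation over $B$ which is integrable over $A$. Then $\eta=\sum\eta^a\de_a$ and $\zeta=\sum\zeta^c\,\de/\de w_c$ have coefficients in $J$, and $\delta(\eta,\zeta)=0$ by the last formula in \eqref{equa theta}. If we modify the pair by $(\psi,\mu)$ with coefficients in $J$, then $(\eta,\zeta)$ changes by $\delta(\psi,\mu)$. The class
$$\xi=[(\eta,\zeta)]\in T^2_f\otimes J$$
is the usual \emph{obstruction} to lifting the deformation from $A$ to $B$. A linear map on $T^2_f$ \emph{annihilates} $\xi$ if its tensor product with $\mathrm{id}_J$ does. For $B=\C[t]/(t^{N+1})$ and $J=(t^N)$ we regard $\xi$ as an element of $T^2_f$, and we call it \emph{curvilinear}.

\subsection{Contraction maps}

For $\mu=\sum\mu^c\,\de/\de w_c\in A_X^{0,j}(f^*\Theta_Y)$ and a form $\omega$ on $Y$, set
$$\bi_\mu\omega=\sum_c\mu^c\wedge f^*\Bigl(\frac{\de}{\de w_c}\contr\omega\Bigr).$$
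This is a derivation of degree $j-1$ along $f^*$. Taking $f=\mathrm{id}$ defines $\bi_\psi$ for $\psi\in A_X^{0,j}(\Theta_X)$. With graded commutators we have
\begin{equation}\label{equa cartan}
[\debar,\bi_\mu]=\bi_{\debar\mu},\qquad\bi_{f_*\psi}=\bi_\psi f^*.
\end{equation}
The same formulas hold for forms with values in a holomorphic vector bundle $E$. Since $f^*$ vanishes on $(n+1,q)$-forms, the following map is well defined.

\begin{dhef}
The \emph{semiregularity map with coefficients in $E$} sends $\xi=[(\eta,\zeta)]\in T^2_f$ to
$$\sigma_E(\xi):H^q(Y,\Omega_Y^{n+1}\otimes E)\lrg H^{q+1}(X,K_X\otimes f^*E),\qquad[\omega]\longmapsto[\bi_\zeta\omega].$$
\end{dhef}

\section{Semiregularity with semipositive coefficients}

This section contains the proof of Theorem~A. Here $X$ is compact, with K\"ahler form $\kappa_0$, and $E$ is a Hermitian holomorphic vector bundle on $Y$, with Chern connection $\nabla$ and curvature $R$. We assume that $E$ is \emph{Nakano semipositive}, that is, the Hermitian form
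$$\vartheta(x\otimes e,\,x'\otimes e')=\langle R(x,\overline{x'})e,e'\rangle$$
on $\Theta_Y\otimes E$ is positive semidefinite. We fix a curvilinear obstruction $\xi$, coming from $\C[t]/(t^{N+1})\to\C[t]/(t^N)$.

\subsection{Preliminaries}

From now on $t$ is a small \emph{real} parameter, and all families are smooth on $X\times(-\varepsilon,\varepsilon)$. A family is $O(t^j)$ if it is $t^j$ times a smooth family. By Taylor's formula this is equivalent to its $L^2$ norm on $X$ being $O(|t|^j)$.

\begin{lem}\label{lem family}
There exist almost complex structures $I_t$ on $X$, real $2$-forms $\kappa_t$ and smooth maps $f_t:X\to Y$, equal to the given ones at $t=0$, such that:
\begin{itemize}
\item[i)] $\kappa_t$ is closed and is the fundamental form of an $I_t$-Hermitian metric;
\item[ii)] the Nijenhuis tensor of $I_t$ is $O(t^N)$;
\item[iii)] the $(0,1)$-part of $f_t^*dw_c$ with respect to $I_t$ is $t^N\zeta^c+O(t^{N+1})$, where $(\eta,\zeta)$ is a cocycle representing $\xi$.
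\end{itemize}
\end{lem}

\begin{proof}
Take an almost deformation $(\phi,\rho)$ over $\C[t]/(t^{N+1})$ which defines $\xi$, and regard $\phi$ as a polynomial in $t$. Let $I'_t$ be the almost complex structure whose $(1,0)$-forms are spanned by the $\theta^a$. By \eqref{equa taylor}, $\rho$ assigns smoothly to each $x\in X$ the $N$-jet of a curve in $Y$ through $f(x)$. Using the exponential map of a Riemannian metric on $Y$, we find maps $f_t$ with these jets. By \eqref{equa theta}, ii) and iii) hold for $I_t'$ and $f_t$.

Next we construct closed real forms $\kappa_t$ whose $(0,2)$-part for $I'_t$ is $O(t^N)$. This is the finite order version of the stability theorem of Kodaira and Spencer. Start from $\kappa_t=\kappa_0$, and suppose that the $(0,2)$-part is $t^j\beta+O(t^{j+1})$ with $1\le j<N$. By ii), the $(0,3)$-part of $d\kappa_t=0$ gives $\debar\beta=0$. Write $\beta=\beta'+\debar\beta''$ with $\beta'$ harmonic, hence closed. Subtracting
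$$t^j\bigl(\beta'+\overline{\beta'}+d(\beta''+\overline{\beta''})\bigr)$$
from $\kappa_t$ raises $j$ by one.

Finally, polar decomposition associates a compatible almost complex structure with a nondegenerate $2$-form and a Riemannian metric, and it depends smoothly on both. Use the metric defined by $I'_t$ and the $(1,1)$-part $\kappa_t^{1,1}$. The form $\kappa_t^{1,1}$ gives back $I'_t$, so $\kappa_t=\kappa_t^{1,1}+O(t^N)$ gives a structure $I_t=I'_t+O(t^N)$ satisfying i). Passing from $I_t'$ to $I_t$ does not change $\phi$ modulo $t^N$. Therefore ii) and iii) still hold, with $(\eta,\zeta)$ modified by a coboundary.
\end{proof}

Put $F(x,t)=f_t(x)$. We identify $f_t^*E$ with $f^*E$ by parallel transport in $F^*E$ along the $t$-direction. The metric is then independent of $t$, and so is the pairing $\{\ ,\ \}$ on $f^*E$-valued forms which combines the metric with the wedge product. We obtain unitary connections $\nabla_t$ on $f^*E$ with
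\begin{equation}\label{equa dot}
\nabla_t^2=f_t^*R,\qquad\dot\nabla_t=(\de_t\contr F^*R)|_{X\times\{t\}},
\end{equation}
where a dot denotes the derivative in $t$.

At time $t$, types, norms, the $L^2$ product $(\ ,\ )_t$ and the $\C$-linear Hodge operator $*$ refer to $(I_t,\kappa_t)$. Thus $\{\alpha,*\beta\}=\langle\alpha,\beta\rangle\,dV$. The components of $\nabla_t$ of bidegrees $(-1,2)$ and $(2,-1)$ are tensorial, and they are $O(t^N)$ by ii). Let $\debar_t$ be the component of bidegree $(0,1)$, acting on $(n,*)$-forms, and let $\debar_t^*$ be its formal adjoint. By iii) the $(0,2)$-part of $f_t^*R$ is $O(t^N)$. Hence \eqref{equa dot} gives
\begin{equation}\label{equa square}
\debar_t^{\,2}=O(t^N),\qquad(\debar_t^*)^2=O(t^N).
\end{equation}

Let $e_1,\dots,e_n$ be a local unitary frame of $(1,0)$-vectors, and let $e_a'\in\Theta_Y$ be the $(1,0)$-part of $df_t(e_a)$. By iii) the $(0,1)$-part is $O(t^N)$. Since $R$ has type $(1,1)$, there are no mixed terms in
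\begin{equation}\label{equa curv}
(f_t^*R)(e_a,\overline{e_b})=R(e'_a,\overline{e'_b})+O(t^{2N}).
\end{equation}
For an $f^*E$-valued $(n,r)$-form $\gamma$, with skew-symmetric coefficients $\gamma_{a_1\dots a_r}$ in this frame, put
$$Q_t(\gamma)=\int_X\sum_{|K|=r-1}\vartheta\Bigl(\sum_ae'_a\otimes\gamma_{aK},\ \sum_ae'_a\otimes\gamma_{aK}\Bigr)\,dV\ \ge\ 0.$$
Here $K$ runs over the increasing multi-indices, and $Q_t=0$ for $r=0$.

\subsection{Extension of harmonic forms}

\begin{dhef}
A family $\gamma_t$ of $f^*E$-valued forms, of type $(n,r)$ for $I_t$, is \emph{harmonic to order $j$} if $\debar_t\gamma_t$ and $\debar_t^*\gamma_t$ are $O(t^j)$.
\end{dhef}

The next lemma follows Y.-T.~Siu's form of the Bochner--Kodaira argument (see \cite{Siu,Be}), keeping track of the errors.

\begin{lem}\label{lem bochner}
Let $\gamma_t$ be harmonic to order $j$, with $1\le j\le N$. Then
$$\nabla_t\gamma_t=O(t^j),\qquad\nabla_t{*\gamma_t}=O(t^j),\qquad Q_t(\gamma_t)=O(t^{2j}).$$
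\end{lem}

\begin{proof}
The first estimate holds because $\nabla_t\gamma_t=\debar_t\gamma_t+O(t^N)$. If $r=0$, then $*\gamma_t$ is a constant multiple of $\gamma_t$ and we are done.

Assume $r\ge1$. Put $k=n-r$, $\kappa^{[s]}=\kappa_t^s/s!$ and $u=*\gamma_t$. Then $u$ has type $(k,0)$, and $\gamma_t=u\wedge\kappa^{[r]}$ up to a constant of modulus one. Write
$$\nabla_tu=u'+u''+u''',$$
with components of types $(k+1,0)$, $(k,1)$ and $(k-1,2)$. We have $u'''=O(t^N)$. From $\nabla_t^*=-*\nabla_t*$ and $d\kappa_t=0$ we get
$$|u'|=|\debar_t^*\gamma_t|,\qquad|u''\wedge\kappa^{[r]}|=|\debar_t\gamma_t|.$$
In $\{\nabla_tu,\nabla_tu\}\wedge\kappa^{[r-1]}$ the mixed terms vanish for reasons of type. The pointwise Hodge--Riemann relations, applied to $u'$ and to the Lefschetz decomposition of $u''$, give
$$i^{(k+1)^2}\{\nabla_tu,\nabla_tu\}\wedge\kappa^{[r-1]}=\bigl(|u'|^2+|u''\wedge\kappa^{[r]}|^2-|u''|^2+O(t^{2N})\bigr)\,dV.$$
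Apply Stokes' theorem to $\{\nabla_tu,u\}\wedge\kappa^{[r-1]}$. Since $d\kappa_t=0$, the left-hand side has the same integral as
$$i^{k^2+1}\{f_t^*R\wedge u,u\}\wedge\kappa^{[r-1]}=\sum_{K,a,b}\bigl\langle(f_t^*R)(e_a,\overline{e_b})\gamma_{aK},\gamma_{bK}\bigr\rangle\,dV.$$
This last equality is the usual pointwise formula for the curvature term \cite[Ch.~VII, \S7]{De}. By \eqref{equa curv} the integral is $Q_t(\gamma_t)+O(t^{2N})$. Therefore
$$\|u''\|^2+Q_t(\gamma_t)=\|\debar_t\gamma_t\|^2+\|\debar^*_t\gamma_t\|^2+O(t^{2N})=O(t^{2j}).$$
Both terms on the left are nonnegative, and the lemma follows.
\end{proof}

\begin{lem}\label{lem gain}
Let $\gamma_t$ and $\gamma'_t$, of types $(n,r)$ and $(n,r+1)$, be harmonic to order $j$, with $1\le j\le N$. Then $(\debar_t\gamma_t,\gamma_t')_t=O(t^{j+1})$.
\end{lem}

\begin{proof}
Put $u_t=*\gamma_t'$ and
$$\Psi(t)=(\debar_t\gamma_t,\gamma'_t)_t=\int_X\{\nabla_t\gamma_t,u_t\}.$$
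Since $\Psi(0)=0$, it is enough to show that $\dot\Psi=O(t^j)$. After an integration by parts,
$$\dot\Psi=\int_X\{\dot\nabla_t\wedge\gamma_t,u_t\}\pm\int_X\{\dot\gamma_t,\nabla_tu_t\}+\int_X\{\nabla_t\gamma_t,\dot u_t\}.$$
The last two terms are $O(t^j)$ by Lemma~\ref{lem bochner}.

Let $x\in\Theta_Y$ be the $(1,0)$-part of $\dot f_t$. By \eqref{equa dot} and Lemma~\ref{lem family}~iii), we have $\dot\nabla_t(\overline{e_a})=R(x,\overline{e'_a})+O(t^N)$. Hence the first term equals
$$\pm\int_X\sum_{|K|=r}\vartheta\Bigl(x\otimes\gamma_K,\ \sum_ae'_a\otimes\gamma'_{aK}\Bigr)\,dV+O(t^N).$$
The form $\vartheta$ is semipositive on the whole of $\Theta_Y\otimes E$. By the Cauchy--Schwarz inequality, this integral is bounded by a constant times $Q_t(\gamma'_t)^{1/2}$, which is $O(t^j)$.
\end{proof}

\begin{prop}\label{prop ext}
Every harmonic $f^*E$-valued $(n,r)$-form $\gamma$ on $X$ is the value at $t=0$ of a family which is harmonic to order $N$.
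\end{prop}

\begin{proof}
We prove the statement for order $j\le N$ by induction on $j$, for all $r$ at once. For $j=1$, take the $(n,r)$-part of $\gamma$ with respect to $I_t$.

Assume the statement for some $j<N$, and let $\gamma_t$ be an extension of $\gamma$ which is harmonic to order $j$. Write
$$\debar_t\gamma_t=t^j\alpha+O(t^{j+1}),\qquad\debar^*_t\gamma_t=t^j\beta+O(t^{j+1}).$$
By \eqref{equa square}, $\debar\alpha=0$ and $\debar^*\beta=0$. By the inductive hypothesis, the harmonic forms of types $(n,r+1)$ and $(n,r-1)$ also extend to order $j$. Lemma~\ref{lem gain}, applied to these extensions and $\gamma_t$, shows that $\alpha$ and $\beta$ are orthogonal to all harmonic forms.

By the Hodge decomposition, $\alpha=\debar\chi_1$ with $\chi_1\in\operatorname{Im}\debar^*$, and $\beta=\debar^*\chi_2$ with $\chi_2\in\operatorname{Im}\debar$. Let $\chi_t$ be the $(n,r)$-part of $\chi_1+\chi_2$ for $I_t$. Then $\gamma_t-t^j\chi_t$ is harmonic to order $j+1$.
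\end{proof}

\subsection{The semiregularity theorem}

\begin{teo}\label{teo A}
Let $f:X\to Y$ be a holomorphic map from a compact K\"ahler manifold to a complex manifold, and let $E$ be Nakano semipositive on $Y$. Then $\sigma_E(\xi)=0$ for every curvilinear obstruction $\xi$.
\end{teo}

\begin{proof}
Let $\omega\in A_Y^{n+1,q}(E)$ be $\debar$-closed, and keep the notation of Lemma~\ref{lem family}. We have to show that $\bi_\zeta\omega$ is orthogonal to every harmonic $(n,q+1)$-form $\gamma$. As in Bloch's argument \cite{Bl}, we differentiate with respect to $t$.

By Proposition~\ref{prop ext} and Lemma~\ref{lem bochner}, there is a family $u_t$ with $u_0=*\gamma$ and $\nabla_tu_t=O(t^N)$. A product of $n+1$ forms of type $(1,0)$ for $I_t$ is zero. So Lemma~\ref{lem family}~iii) gives
$$f_t^*\omega=t^N\bi_\zeta\omega+O(t^{N+1}),$$
and therefore
$$\Phi(t):=\int_X\{f_t^*\omega,u_t\}=t^N(\bi_\zeta\omega,\gamma)_0+O(t^{N+1}).$$

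Let $\alpha_t$ and $\beta_t$ be the restrictions to $X\times\{t\}$ of $\de_t\contr F^*\omega$ and $\de_t\contr F^*\nabla\omega$. By Cartan's formula,
$$\frac{d}{dt}f_t^*\omega=\nabla_t\alpha_t+\beta_t.$$
The form $\nabla\omega$ has type $(n+2,q)$. Thus every term of $\beta_t$ contains at least $n+1$ factors $f_t^*dw_c$, and $\beta_t=O(t^N)$. Integrating by parts, we obtain
$$\dot\Phi=\pm\int_X\{\alpha_t,\nabla_tu_t\}+\int_X\{\beta_t,u_t\}+\int_X\{f_t^*\omega,\dot u_t\}=O(t^N).$$
The coefficient of $t^{N-1}$ in $\dot\Phi$ is $N(\bi_\zeta\omega,\gamma)_0$. Hence $(\bi_\zeta\omega,\gamma)_0=0$.
\end{proof}

\begin{cor}\label{cor dim}
Let $V\subset T^2_f$ be the intersection of the kernels of the maps $\sigma_E$, where $E$ runs over the Nakano semipositive bundles defined near $f(X)$. Then the hull of the deformation functor of $f$ with fixed codomain has dimension at least $\dim T^1_f-\dim V$. If $V=0$, it is smooth.
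\end{cor}

\begin{proof}
This is the standard consequence of a bound on curvilinear obstructions; compare \cite[Section~6]{BF}. Let $P$ be the ring of formal power series on $T^1_f$. The hull is the quotient of $P$ by the components $k_i$ of a Kuranishi map $k\in T^2_f\otimes m_P^2$, and obstructions are obtained by specializing $k$ (see \cite{FM}). Choose the basis of $T^2_f$ so that its first $e$ vectors form a basis of $V$.

If $k$ does not vanish along an arc $P\to\C[[t]]$, its leading coefficient is a curvilinear obstruction, and so lies in $V$. Therefore $k$ vanishes along every arc on which $k_1,\dots,k_e$ vanish. It follows that $(k_1,\dots,k_e)$ and the ideal of all the $k_i$ have the same radical. Both assertions follow.
\end{proof}

\begin{cor}\label{cor hyp}
Let $f:X\to Y$ be an immersion of codimension one, with $X$ compact K\"ahler. If $K_Y^{-1}$ is semipositive on a neighbourhood of $f(X)$, then the deformations of $f$ with fixed codomain are unobstructed.
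\end{cor}

\begin{proof}
Here $T^2_f=H^1(X,N_f)$, where $N_f$ is the normal bundle. Take $E=K_Y^{-1}$ and $\omega=1\in H^0(K_Y\otimes E)$. Contraction with $\omega$ is the adjunction isomorphism $N_f\cong K_X\otimes f^*E$, so $\sigma_E$ is injective.
\end{proof}

For a smooth fibre $X$ of a rational elliptic surface $Y$ with a section, for example, $T^2_f=\C$ and $\sigma=0$, whereas $\sigma_{K_Y^{-1}}$ is injective.

\section{Semiregularity over a base}

This section contains the proof of Theorem~C. Now $X$ and $Y$ are K\"ahler manifolds, and the maps $g:Y\to S$ and $h=gf$ are proper. Given local coordinates on $S$, we write $g_i$ and $h_i$ for the components of $g$ and $h$, and $\tau_i$ for the coordinate vector fields.

\subsection{Definition of $\sigma_g$}

By Dolbeault's lemma, $Rg_*\shK^k_g$ is represented by the complex of sheaves
$$\shG_Y^{k,q}=\bigoplus_{j\ge0}g_*\shA_Y^{k+j,q-j}\otimes_{\shO_S}\Sym^j\Theta_S,\qquad D=\debar+\sum_i\tau_i\,dg_i\wedge.$$
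We define $\shG_X^{k,q}$ in the same way, using $h$. The suspended cone of $f^*$ is
$$\shG^{k,q}_f=\shG_Y^{k,q}\oplus\shG_X^{k,q-1},\qquad D(\omega,\alpha)=(D\omega,\ f^*\omega-D\alpha).$$
The cohomology sheaves of the last two complexes are $\shH^{k,q}(X/S)$ and $\shH^{k,q}(f/S)$.

For a cochain $x=(\psi,\mu)$ of degree $j$ as in Section~\ref{sez obs}, define an operator on $\shG_X$ by
$$c_x=\bi_\psi+\sum_i\tau_i\,\mu(g_i)\wedge.$$
It does not depend on the coordinates of $S$. Write $\delta x=(\psi',\mu')$. Then \eqref{equa cartan} and Leibniz's rule give
\begin{equation}\label{equa comm}
[D,c_x]=c_{\delta x},\qquad[D,\bi_\mu]=\bi_{\mu'}-(-1)^jc_xf^*.
\end{equation}

\begin{dhef}
For a cocycle $x=(\eta,\zeta)$ with class $\xi\in T^2_f$, we set
$$\sigma_g(\xi):\shH^{k,q}(f/S)\lrg\shH^{k-1,q+1}(X/S),\qquad[(\omega,\alpha)]\longmapsto[\bi_\zeta\omega-c_x\alpha].$$
\end{dhef}

By \eqref{equa comm} this formula defines a morphism of complexes. If $x=\delta y$ with $y=(\psi,\mu)$, it sends a cycle $(\omega,\alpha)$ to $D(\bi_\mu\omega-c_y\alpha)$. Thus $\sigma_g$ is well defined.

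\begin{oss}\label{oss top}
Since $\shK_h^{n+1}=0$ and $\shK^n_h=K_X$, for $k=n+1$ the map $\sigma_g(\xi)$ is the composition
$$R^qg_*\shK_g^{n+1}\lrg R^qg_*\Omega^{n+1}_Y\stackrel{\bi_\zeta}{\lrg}R^{q+1}h_*K_X.$$
If $S$ is a point and $q=n-1$, this is the semiregularity map of \cite{Ia1}.
\end{oss}

\subsection{Twisted de Rham complexes}

Let $\mathcal D_S$ be the sheaf of holomorphic differential operators on $S$. Consider the complex of right $\mathcal D_S$-modules
$$\mathcal C_X=h_*\shA_X\otimes_{\shO_S}\mathcal D_S,\qquad\bd(\alpha\otimes P)=d\alpha\otimes P+\sum_idh_i\wedge\alpha\otimes\tau_iP.$$
Let $F^k\mathcal C_X$ be spanned by the elements $\alpha\otimes P$ with $\alpha$ of type $(a,b)$ and $P$ of order at most $a-k$. Then $\operatorname{gr}^k_F\mathcal C_X=\shG_X^{k,*}$. The filtered complex $\mathcal C_X[n]$ is the Dolbeault model of the direct image under $h$ of the filtered right $\mathcal D_X$-module $K_X$.

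We use the following results of M.~Saito. The first is \cite[Theorem~0.5]{Sa2}, with the corrected proof in \cite[Theorem~1]{Sa3}. The second is \cite[Proposition~5.1.14]{Sa1}.

\begin{teo}[Saito]\label{teo saito}
Let $h:X\to S$ be a proper holomorphic map from a K\"ahler manifold to a complex manifold.
\begin{itemize}
\item[i)] The maps $\shH^i(F^k\mathcal C_X)\to\shH^i(\mathcal C_X)$ are injective. With the induced filtration and the real structure ${}^pR^ih_*\mathbb R_X$, the sheaf $\shH^i(\mathcal C_X)$ is a Hodge module of weight $i$.
\item[ii)] A morphism between Hodge modules of the same weight is strict for $F$.
\end{itemize}
\end{teo}

Define $\mathcal C_Y$ in the same way, and let $\mathcal C_f$ be the suspended cone of $f^*:\mathcal C_Y\to\mathcal C_X$, with the direct sum filtration. Fix a point of $S$ and coordinates around it, and denote the three stalks by $C_X$, $C_Y$ and $C_f$. Thus $C_X$ consists of polynomials in the $\tau_i$ whose coefficients are germs of forms along a fibre of $h$, and $\bd=d+\sum\tau_i\,dh_i\wedge$.

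\begin{lem}\label{lem cone}
The map $H(F^kC_f)\to H(\operatorname{gr}^k_FC_f)$ is surjective for every $k$.
\end{lem}

\begin{proof}
Applying $-\otimes_{\mathcal D_S}\shO_S$ to $f^*:\mathcal C_Y\to\mathcal C_X$ gives the pull-back of ordinary de Rham complexes, which is real. So $f^*:\shH^i(\mathcal C_Y)\to\shH^i(\mathcal C_X)$ is a morphism of Hodge modules of weight $i$, and it is strict.

It is enough to prove that $H(F^kC_f)\to H(C_f)$ is injective for every $k$. Let $z$ be in the kernel. By Theorem~\ref{teo saito}~i) for $Y$, its image in $H(F^kC_Y)$ is zero. Hence $z$ comes from some $y\in H(F^kC_X)=F^kH(C_X)$. Since $y$ maps to zero in $H(C_f)$, it lies in $f^*H(C_Y)$. By strictness it lies in $f^*F^kH(C_Y)$, and so $z=0$.
\end{proof}

Let $(\phi,\rho)$ be an almost deformation over $B$. Formula \eqref{equa taylor} also makes sense for a smooth function $u$. It applies $\rho$ to the holomorphic part of the Taylor series of $u$, so it is independent of the coordinates. By the chain rule, $\rho$ then extends uniquely to a morphism of differential graded algebras $f^{-1}\shA_Y\to\shA_X\otimes B$. Put
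$$\epsilon=\exp\Bigl(\sum_i\tau_i\bigl(\rho(g_i)-h_i\bigr)\Bigr),\qquad U=\epsilon\,e^{\bi_\phi},\qquad\bd_B=U^{-1}\bd\,U,\qquad\rho_B=e^{-\bi_\phi}\rho.$$
The exponentials are finite sums, because $m_B$ is nilpotent. Thus $U$ is an automorphism of the module $C_X\otimes B$, equal to the identity modulo $m_B$. Moreover
\begin{equation}\label{equa dB}
\bd_B=e^{-\bi_\phi}\Bigl(d+\sum_i\tau_i\,d\rho(g_i)\wedge\Bigr)e^{\bi_\phi},
\end{equation}
and so $\rho_B:(C_Y\otimes B,\bd)\to(C_X\otimes B,\bd_B)$ is a morphism of complexes.

\begin{lem}\label{lem homotopy}
The morphisms $U\rho_B=\epsilon\rho$ and $f^*$ induce the same map $H(C_Y)\otimes B\to H(C_X)\otimes B$.
\end{lem}

\begin{proof}
Apply the torsor argument of Section~\ref{sez obs} on $X\times[0,1]$, with the fine sheaf of smooth sections of $f^*\Theta_Y$ vanishing at both ends. It gives a smooth family of morphisms joining $f^*$ to $\rho$. Carry out the construction of $\epsilon\rho$ for this family, using the de Rham differential of $X\times[0,1]$.

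A cycle $\omega\in C_Y$ is sent to a cycle for $d+\sum\tau_i\,dh_i\wedge$ on $X\times[0,1]$, whose restrictions to the ends are $f^*\omega$ and $\epsilon\rho(\omega)$. The $h_i$ are constant along $[0,1]$. Therefore integration over $[0,1]$ shows that the two restrictions differ by a boundary.
\end{proof}

\begin{lem}\label{lem filtration}
Let $B\to A$ be a small extension, and suppose that $(\phi,\rho)$ is integrable over $A$, with obstruction cocycle $x=(\eta,\zeta)$. Then $\bd_B-c_x$ and $\rho_B-\bi_\zeta$ preserve the filtration $F$.
\end{lem}

\begin{proof}
The algebra automorphism $e^{\bi_\phi}$ fixes the $(0,*)$-forms and sends $dz_a$ to $\theta^a$. By \eqref{equa theta}, the derivation $e^{-\bi_\phi}de^{\bi_\phi}-\bi_\eta$ sends $dz_a$ to $\sum dz_b\wedge\de_b\phi^a$. Hence it does not lower the holomorphic degree. Again by \eqref{equa theta}, for a local holomorphic function $u$ on $Y$,
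$$e^{-\bi_\phi}d\rho(u)=\de\rho(u)+\zeta(u).$$
Taking $u=g_i$ in \eqref{equa dB} proves the first assertion, because $\tau_i\,\de\rho(g_i)\wedge$ preserves $F$.

Taking $u=w_c$ gives $\rho_B(dw_c)=\de\rho(w_c)+\zeta^c$. Expand $\rho_B(\omega)$ multiplicatively. The terms without a factor $\zeta^c$ have holomorphic degree at least that of $\omega$. Since $m_BJ=0$, the other terms add up to $\bi_\zeta\omega$.
\end{proof}

\subsection{The semiregularity theorem}

\begin{teo}\label{teo C}
Let $f:X\to Y$ be a holomorphic map of K\"ahler manifolds, and let $g:Y\to S$ be a holomorphic map to a complex manifold, with $g$ and $gf$ proper. Then $\sigma_g$ annihilates every obstruction to deforming $f$ with fixed codomain.
\end{teo}

\begin{proof}
Let $0\to J\to B\to A\to0$, $(\phi,\rho)$ and $x=(\eta,\zeta)$ be as in Lemma~\ref{lem filtration}. The statement can be checked on stalks. By Lemma~\ref{lem cone}, a germ of a section of $\shH^{k,q}(f/S)$ is the image of a cycle $(\omega,\alpha)\in F^kC_f$.

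By an \emph{extension over $A$} of this cycle we mean a lifting $(\omega_A,\alpha_A)\in F^kC_f\otimes A$ with
$$\bd\omega_A=0,\qquad\rho_A\omega_A=\bd_A\alpha_A,$$
where $\rho_A$ and $\bd_A$ are the reductions of $\rho_B$ and $\bd_B$. Assume for the moment that an extension exists.

Lift $\omega_A$ to a cycle $\omega_B\in F^kC_Y\otimes B$, lift $\alpha_A$ to $\alpha_B\in F^kC_X\otimes B$, and put
$$\beta=\rho_B\omega_B-\bd_B\alpha_B\in C_X\otimes J.$$
Since $U$ is the identity on $C_X\otimes J$, we have $\beta=U\rho_B\omega_B-\bd\,U\alpha_B$. By Lemma~\ref{lem homotopy}, $\beta$ is a $\bd$-cycle with class $f^*[\omega_B]$. This class lies in
$$\bigl(f^*F^kH(C_Y)\otimes B\bigr)\cap\bigl(H(C_X)\otimes J\bigr)=f^*F^kH(C_Y)\otimes J.$$
After subtracting from $\omega_B$ a cycle of $F^kC_Y\otimes J$, we may therefore assume that $\beta$ is a boundary in $C_X\otimes J$.

By Lemma~\ref{lem filtration}, $\beta$ lies in $F^{k-1}C_X\otimes J$ and
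$$\beta\equiv\bi_\zeta\omega-c_x\alpha\pmod{F^kC_X\otimes J}.$$
By Theorem~\ref{teo saito}~i), $\beta$ is a boundary in $F^{k-1}C_X\otimes J$. Hence its class in $H(\operatorname{gr}_F^{k-1}C_X)\otimes J$ is zero. This is the required vanishing.

It remains to prove that an extension exists. Suppose that, in the argument above, $(\phi,\rho)$ is integrable over $B$. Then $x=0$ and $\beta\in F^kC_X\otimes J$. By Theorem~\ref{teo saito}~i), $\beta=\bd\beta'$ with $\beta'\in F^kC_X\otimes J$, and $(\omega_B,\alpha_B+\beta')$ is an extension over $B$. The surjection $A\to\C$ is a composition of small extensions over which the pair is integrable. So an extension over $A$ exists by induction.
\end{proof}

\begin{cor}\label{cor gg}
Let $X$ and $Y$ be compact K\"ahler. Let $L$ be a globally generated line bundle on $Y$, and write $L=g^*\shO(1)$ with $g:Y\to\PP^r$. Then for every obstruction $\xi$ the map $\sigma_L(\xi)$ vanishes on the image of
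$$\mathbb H^q(Y,\shK_g^{n+1}\otimes L)\lrg H^q(Y,\Omega_Y^{n+1}\otimes L).$$
In particular, if $p=1$, then $\sigma_L$ annihilates all obstructions.
\end{cor}

\begin{proof}
Let $\omega$ be in this image. By Theorem~\ref{teo C} and Remark~\ref{oss top}, $\sigma_L(\xi)(\omega)$ is killed by
$$H^{q+1}(X,K_X\otimes f^*L)\lrg H^0\bigl(\PP^r,R^{q+1}h_*K_X\otimes\shO(1)\bigr).$$
Koll\'ar's vanishing theorem states that $H^a(\PP^r,R^bh_*K_X\otimes\shO(1))=0$ for $a>0$; see \cite{Ko}, and \cite{Ta} for the K\"ahler case. So this map is injective. If $p=1$, then $\shK_g^{n+1}=\Omega^{n+1}_Y$.
\end{proof}

\section{Examples}

The first two examples prove Theorem~B. The third compares $\sigma_g$ with the earlier semiregularity maps. In all of them $f$ is an inclusion, so that $T^2_f=H^1(X,N_{X|Y})$.

\begin{exe}\label{exe noncurv}
We use a polynomial which is not quasi-homogeneous, a familiar source of elements with vanishing differential in Artin rings (compare \cite{EM}). Let
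$$a_0=s_1^5+s_2^5+s_1^3s_2^3,\qquad a_1=\de a_0/\de s_1,\qquad a_2=\de a_0/\de s_2.$$
In $P=\C[[s_1,s_2]]$ consider the $m_P$-primary ideal $I=(a_0,a_1,a_2)$.

We claim that $a_0\notin m_PI$. Otherwise $a_0\in(a_1,a_2)$, and so
$$s_1^3s_2^3=s_1a_1+s_2a_2-5a_0\in(a_1,a_2).$$
But the initial forms $5s_1^4,5s_2^4$ of $a_1,a_2$ are a regular sequence. They therefore generate the ideal of initial forms, which does not contain $s_1^3s_2^3$. This proves the claim.

Let $Y^0$ be obtained by gluing two copies of $\C^6$, with coordinates $(x,s_1,s_2,y_0,y_1,y_2)$ and $(x',s_1,s_2,y_0',y'_1,y'_2)$, along $x\ne0$ by
$$x'=1/x,\qquad y_i'=-x^2y_i-a_i(s)\,x.$$
Let $X\cong\PP^1$ be the curve given by $s=y=0$ and $s=y'=0$ in the two charts. We have $y_i'\,dx'=y_i\,dx+a_i\,dx/x$ and $da_0=a_1ds_1+a_2ds_2$. Hence the form
$$\omega=(dy_0-y_1\,ds_1-y_2\,ds_2)\wedge dx$$
has the same expression in the second chart, and it is regular on $Y^0$.

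The eight functions $s_j,y_i,y_i'$ are regular on $Y^0$. Together with $x$ they give a closed embedding $Y^0\subset\PP^1\times\C^8$. Let $Y$ be a projective resolution of the closure in $\PP^1\times\PP^8$ which is an isomorphism over $Y^0$, and let $g:Y\to\PP^8$ be the projection. Then $Y^0=g^{-1}(\C^8)$. For large $d$, the form $\omega$ extends to a section of $\Omega_Y^2\otimes L$, where $L=g^*\shO(d)$. This line bundle is globally generated, and it is trivialized on $Y^0$.

Consider the small extension $B=P/m_PI\to A=P/I$. Choose a smooth function $\chi$ on $X$, equal to $0$ near $x=0$ and to $1$ near $x=\infty$. Define an almost deformation over $B$ by $\phi=0$ and
$$\rho(x)=x,\qquad\rho(s_j)=s_j\in m_B,\qquad\rho(y_i)=-\chi\,a_i/x,\qquad\rho(y_i')=(\chi-1)\,a_i\,x.$$
It is integrable over $A$, and its obstruction cocycle is
$$\eta=0,\qquad\zeta=-\sum_ia_i\,\frac{\debar\chi}{x}\,\frac{\de}{\de y_i}.$$
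Therefore
$$\int_X\bi_\zeta\omega=-a_0\int_X\debar\chi\wedge\frac{dx}{x}=\pm2\pi\sqrt{-1}\;a_0,$$
which is nonzero in $I/m_PI$. Thus $\sigma_L$ does not annihilate this obstruction.
\end{exe}

\begin{exe}\label{exe nef}
Let $W$ be the nonsplit extension of $\shO$ by $\shO$ on an elliptic curve, and let $Y=\PP(W)$ be Serre's ruled surface. The extension defines a section $X$ with trivial normal bundle, and $L=K_Y^{-1}=\shO_Y(2X)$ is nef.

The curve $X$ does not move: a nearby curve would be a disjoint section, and $W$ would split. Since $h^0(N_{X|Y})=1$, the hull is $\C[t]/(t^N)$ for some $N\ge2$. So there is a nonzero curvilinear obstruction. On the other hand $\sigma_L$ is injective, as in the proof of Corollary~\ref{cor hyp}. This agrees with the known fact that $L$ is not semipositive \cite[Example~1.7]{DPS}.
\end{exe}

\begin{exe}\label{exe cone}
Let $d\ge3$, and consider the projective cone in $\PP^r$ over the $d$-th Veronese embedding of $\PP^2$. Its blow-up at the vertex $o$ is a threefold
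$$X=\PP(\shO\oplus\shO(d))\subset Y=\PP^2\times\PP^r.$$
Let $\pi:X\to\PP^2$ and $g:Y\to S=\PP^r$ be the projections. The fibre $Z=h^{-1}(o)$ is a plane with normal bundle $\shO(-d)$.

The sheaves $\shO_X$, $\shO_X(1,0)$ and $\shO_X(0,1)$ have total direct images $\shO$, $\shO(1)$ and $\shO\oplus\shO(d)$ on $\PP^2$. By the Euler sequences, $f^*\Theta_Y$ and $\pi^*\Theta_{\PP^2}$ have no higher cohomology. Hence
$$T^2_f\cong H^2(X,\Theta_X)\cong H^2(\PP^2,\pi_*\Theta_{X/\PP^2}),\qquad\pi_*\Theta_{X/\PP^2}=\shO(-d)\oplus\shO\oplus\shO(d).$$
Restriction to $Z$ is a surjection $\pi_*\Theta_{X/\PP^2}\to N_{Z|X}$. So taking the normal component of $\eta$ along $Z$ gives an isomorphism
$$T^2_f\cong H^2(Z,\shO(-d)),\qquad\dim T^2_f=\binom{d-1}{2}.$$

The cohomology of $X$ and $Y$ is algebraic. For reasons of Hodge type, $\sigma$, the maps of \cite{BF}, and all the maps of Theorem~\ref{teo C} over a point are zero.

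However, $\sigma_g$ is injective. Near $Z$ we have $K_X=\pi^*\shO(d-3)$, so every $u\in H^0(Z,\shO(d-3))$ extends to a holomorphic $3$-form there. This gives a germ $(0,u)$ of $\shH^{3,1}(f/S)$ at $o$. Take the term of $\sigma_g(\xi)(0,u)$ without $\tau$, and restrict it to $Z$. The result is
$$-[\bi_\eta u|_Z]\in H^2(Z,K_Z)=\C.$$
Up to sign, this is the Serre pairing of $u$ with the image of $\xi$ in $H^2(Z,\shO(-d))$. The pairing is perfect, so $\sigma_g(\xi)=0$ implies $\xi=0$.
\end{exe}

\end{document}
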